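# A SHORT PROOF OF THE KONTOROVICH–RAMANAN CONCENTRATION INEQUALITY VIA PARTIAL INFIMA

Claude

*Autonomous unpublished manuscript*

A short proof is given of the inequality of Kontorovich and Ramanan for Lipschitz functions of a dependent random sequence on a countable state space. Minimizing the function over its first few coordinates splits it into nonnegative bounded terms, each depending on one tail of the sequence, and each term is controlled directly by one mixing coefficient. No coupling, linear program or approximation by finite state spaces is needed. The argument yields the weighted form of the inequality with McDiarmid's constant. Short derivations of the bounds for Markov and hidden Markov chains, and of the norm inequality behind the original proof, are also included.

## 1. Introduction.

### 1.1. *Background.*

A function of many independent random variables, none of which can change its value by much, has sub-Gaussian deviations from its mean. This is McDiarmid's inequality [12], a consequence of the martingale estimates of Hoeffding [7] and Azuma [1]. Extensions to dependent variables have been obtained by information-theoretic methods (Marton [11], Samson [16]) and by martingale methods (Rio [15], Chazottes, Collet, Külske and Redig [3], Kontorovich and Ramanan [10], Paulin [14]).

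The result of [10] applies to an arbitrary law on a finite product of countable sets. It measures dependence by the effect, in total variation, of one coordinate on the law of each later tail of the sequence. The work in proving it lies in passing from these total variation distances to differences of conditional expectations of a Lipschitz function. The purpose of this paper is to show that this passage takes only a few lines.

### 1.2. *Description of main results.*

Let $\mathcal S$ be a countable set, let $\mathbb P$ be a probability measure on $\mathcal S^n$, and let $X=(X_1,\dots,X_n)$ have law $\mathbb P$. Write $X_j^n=(X_j,\dots,X_n)$ and $X^i=(X_1,\dots,X_i)$. Call a word $z\in\mathcal S^i$ *admissible* if $\mathbb P\{X^i=z\}>0$. For $1\le i<j\le n$, the mixing coefficients of [10] are

$$
\bar\eta_{ij}\doteq\sup_{y,w,\hat w}\big\|\mathcal L(X_j^n\mid X^i=yw)-\mathcal L(X_j^n\mid X^i=y\hat w)\big\|_{\mathrm{TV}},
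\tag{1.1}
$$

where the supremum is over $y\in\mathcal S^{i-1}$ and $w,\hat w\in\mathcal S$ such that $yw$ and $y\hat w$ are admissible. Let $\Delta_n$ be the upper triangular matrix with ones on the diagonal and entries $\bar\eta_{ij}$ above it. Its largest row sum is

$$
\|\Delta_n\|_\infty=\max_{1\le i\le n}\Big(1+\sum_{j>i}\bar\eta_{ij}\Big).
$$

Given positive numbers $\mathbf c=(c_1,\dots,c_n)$, we say that $\varphi:\mathcal S^n\to\mathbb R$ has *differences bounded by* $\mathbf c$ if, for every $j$,

$$
|\varphi(x)-\varphi(x')|\le c_j\qquad\text{whenever $x$ and $x'$ differ only in coordinate $j$.}
\tag{1.2}
$$

Such a function is bounded. A function that is $c$-Lipschitz for the Hamming metric satisfies (1.2) with every $c_j$ equal to $c$.

**Theorem 1.1.** *Let $\mathcal S$ be countable, let $\mathbb P$ be any probability measure on $\mathcal S^n$, and let $\varphi$ have differences bounded by $\mathbf c$. Then for every $t>0$,*

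$$
\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le 2\exp\Big(-\frac{2t^2}{\|\Delta_n\mathbf c\|_2^2}\Big).
\tag{1.3}
$$

*In particular, if $\varphi$ is $c$-Lipschitz for the Hamming metric, then*

$$
\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le 2\exp\Big(-\frac{2t^2}{nc^2\|\Delta_n\|_\infty^2}\Big).
\tag{1.4}
$$

The main result of [10] (Theorem 1.1 there) has the exponent $-t^2/(2nc^2\|\Delta_n\|_\infty^2)$. Thus (1.4) contains it, with a factor of four to spare. For a product measure, $\Delta_n$ is the identity and (1.3) is McDiarmid's inequality.

As in [10], the coefficients can be estimated for Markov-type processes. Let $\hat X$ be a Markov chain on a countable set $\hat{\mathcal S}$, with transition kernels $p_k$ and contraction coefficients

$$
\theta_k\doteq\sup_{s,s'\in\hat{\mathcal S}}\|p_k(\cdot\mid s)-p_k(\cdot\mid s')\|_{\mathrm{TV}},\qquad 1\le k<n.
$$

We call $X$ a *hidden Markov chain* over $\hat X$ if, given $\hat X$, the $X_\ell$ are independent with laws $q_\ell(\cdot\mid\hat X_\ell)$ for some kernels $q_\ell$. Ordinary Markov chains are the case $X=\hat X$.

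**Theorem 1.2.** *If $X$ is a hidden Markov chain over $\hat X$, then $\bar\eta_{ij}\le\theta_i\cdots\theta_{j-1}$ for $i<j$. Consequently, (1.4) holds with $\|\Delta_n\|_\infty$ replaced by*

$$
M_n\doteq\max_{1\le i\le n}\Big(1+\sum_{j>i}\theta_i\cdots\theta_{j-1}\Big).
$$

Both theorems are known: see Kontorovich and Raginsky [9] for the sharp form (1.3), and [10, Section 7] for the estimate in Theorem 1.2. The contribution of this paper is the proof of Theorem 1.1, which we now compare with earlier ones.

The original proof [10] takes $\mathcal S$ finite and represents a difference of conditional expectations as a linear functional of $\varphi$. It bounds this functional through an inequality between two norms, proved by studying the extreme points of certain polytopes, and then treats countable $\mathcal S$ by truncation. Kontorovich [8] gave a much shorter proof of the norm inequality, with weights. That proof uses two inductions on $n$, one for an identity satisfied by a recursively defined functional and one for an inequality over an enlarged class of functions. It still relies on [10] for the passage to the mixing coefficients and to countable $\mathcal S$.

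A second route, taken in [3] and [14], bounds the martingale differences by means of a coupling. It is shown in [9] that the matrix $\Delta_n$ is obtained from Goldstein's maximal coupling [5], which is optimal for all tails of the sequence simultaneously. This route is short once Goldstein's theorem is granted, but that theorem carries the difficulty. More recently, Mirmominov and Wiesel [13] used a tensorization property of total variation to prove a version for uncountable spaces, with differently defined coefficients.

The argument closest to ours is Lemma 1 of Havet, Lerasle, Moulines and Vernet [6], which concerns Markov chains. They write the function as a telescoping sum by freezing its initial coordinates at a fixed point. The terms of that sum lie in $[-c_j,c_j]$, which costs a factor of two. They note, citing [4, Lemma 23.2.1], that the factor can be avoided when a maximal coupling is available.

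We take the idea of telescoping along tails from [6], but minimize over the initial coordinates instead of freezing them. The terms then lie in $[0,c_j]$, so nothing is lost, and they match the coefficients (1.1) with no Markov assumption. Taking an infimum over a coordinate is itself a familiar device in the entropy method [2], but we have not seen it used for this theorem.

### 1.3. *Outline of paper.*

Section 2 recalls the standard martingale estimate and reduces Theorem 1.1 to a bound on conditional expectations. Section 3 gives the decomposition, and Section 4 deduces the bound from it. This completes the proof of Theorem 1.1. Section 5, which is not needed for that proof, establishes Theorem 1.2 and the norm inequality of [10]. The only outside ingredient is Hoeffding's lemma, whose proof is recalled in the Appendix.

### 1.4. *Notation and definitions.*

Juxtaposition of words denotes concatenation, and $x_j^m=(x_j,\dots,x_m)$. The set $\mathcal S^0$ consists of the empty word, which is admissible, and $x_{m+1}^m$ is the empty word. The conditional law of $Z$ given an event $A$ is written $\mathcal L(Z\mid A)$.

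For probability measures $Q$ and $R$, we set $\|Q-R\|_{\mathrm{TV}}\doteq\sup_A|Q(A)-R(A)|$. If $g$ takes values in an interval of length $a$, then

$$
\Big|\int g\,dQ-\int g\,dR\Big|\le a\,\|Q-R\|_{\mathrm{TV}}.
\tag{1.5}
$$

Indeed, we may take the interval to be $[0,a]$, and the left-hand side is then $\big|\int_0^a(Q\{g>s\}-R\{g>s\})\,ds\big|$.

## 2. Reduction to martingale differences.

Let $\varphi$ be bounded. For admissible $z\in\mathcal S^i$, put $F(z)\doteq\mathbb E[\varphi(X)\mid X^i=z]$. For $1\le i\le n$, define

$$
\delta_i(\varphi)\doteq\sup_{y,w,\hat w}|F(yw)-F(y\hat w)|,
$$

with the supremum over the same triples as in (1.1). The following form of the Azuma–Hoeffding inequality is standard [12].

**Lemma 2.1.** *If $D>0$ and $\sum_{i=1}^n\delta_i(\varphi)^2\le D^2$, then for every $t>0$,*

$$
\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le2e^{-2t^2/D^2}.
$$

*Proof.* The martingale differences $V_i\doteq F(X^i)-F(X^{i-1})$ sum to $\varphi-\mathbb E\varphi$. Given $X^{i-1}$, the variable $V_i$ has mean zero and lies in an interval of length $\delta_i(\varphi)$. Hoeffding's lemma (Lemma A.1) therefore gives

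$$
\mathbb E[e^{\lambda V_i}\mid X^{i-1}]\le e^{\lambda^2\delta_i(\varphi)^2/8},\qquad\lambda\in\mathbb R.
$$

Using this for $i=n,\dots,1$ in turn, we get $\mathbb Ee^{\lambda(\varphi-\mathbb E\varphi)}\le e^{\lambda^2D^2/8}$. Markov's inequality with $\lambda=\pm4t/D^2$ bounds each of the two tails by $e^{-2t^2/D^2}$. $\square$

It remains to prove the following bound, which is done in Section 4.

**Theorem 2.2.** *If $\varphi$ has differences bounded by $\mathbf c$, then for $1\le i\le n$,*

$$
\delta_i(\varphi)\le c_i+\sum_{j>i}\bar\eta_{ij}c_j=(\Delta_n\mathbf c)_i.
$$

**Remark 2.1.** Theorem 2.2 and Lemma 2.1, with $D=\|\Delta_n\mathbf c\|_2$, give (1.3). When every $c_j$ equals $c$, each of the $n$ entries of $\Delta_n\mathbf c$ is at most $c\|\Delta_n\|_\infty$, and (1.4) follows. So Theorem 2.2 implies Theorem 1.1.

**Remark 2.2.** Since $|V_i|\le\delta_i(\varphi)$ almost surely, Theorem 2.2 also contains the martingale difference bound of [10, Theorem 2.1]. That bound is stated under the assumption that the probabilities of admissible words are bounded away from zero. No such assumption is needed here.

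## 3. A decomposition by partial infima.

The next lemma involves no probability.

**Lemma 3.1.** *If $\psi:\mathcal S^m\to\mathbb R$ has differences bounded by $(c_1,\dots,c_m)$, then there are functions $g_j:\mathcal S^{m-j+1}\to[0,c_j]$ such that*

$$
\psi(x)=\inf\psi+\sum_{j=1}^m g_j(x_j^m)\qquad\text{for all }x\in\mathcal S^m.
$$

*Proof.* For $1\le j\le m+1$, minimize over the coordinates preceding $j$:

$$
\psi_j(x_j^m)\doteq\inf_{u\in\mathcal S^{j-1}}\psi(u\,x_j^m).
$$

These infima are finite because $\psi$ is bounded, and we have $\psi_1=\psi$ and $\psi_{m+1}=\inf\psi$. For $j\le m$ and any $u\in\mathcal S^{j-1}$, condition (1.2) gives

$$
\psi(u\,x_j^m)-c_j\;\le\;\inf_{v\in\mathcal S}\psi(u\,v\,x_{j+1}^m)\;\le\;\psi(u\,x_j^m).
$$

Taking the infimum over $u$ yields $\psi_j-c_j\le\psi_{j+1}\le\psi_j$. Hence $g_j\doteq\psi_j-\psi_{j+1}$ is a function of $x_j^m$ with values in $[0,c_j]$, and the sum of the $g_j$ telescopes to $\psi-\inf\psi$. $\square$

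## 4. The martingale bound.

*Proof of Theorem 2.2.* Fix $i$, and fix $y\in\mathcal S^{i-1}$ and $w,\hat w\in\mathcal S$ with $yw$ and $y\hat w$ admissible. Apply Lemma 3.1 to the function $x_i^n\mapsto\varphi(y\,x_i^n)$, keeping the labels $i,\dots,n$ for its coordinates. On the event $\{X^{i-1}=y\}$, we obtain

$$
\varphi(X)=a+\sum_{j=i}^n g_j(X_j^n),\qquad 0\le g_j\le c_j,
$$

where the constant $a$ and the functions $g_j$ depend on $y$, but not on $w$ or $\hat w$. Therefore

$$
F(yw)-F(y\hat w)=\sum_{j=i}^n\Big(\mathbb E[g_j(X_j^n)\mid X^i=yw]-\mathbb E[g_j(X_j^n)\mid X^i=y\hat w]\Big).
$$

The term $j=i$ has absolute value at most $c_i$, since $0\le g_i\le c_i$. By (1.5) and (1.1), each term with $j>i$ has absolute value at most $c_j\bar\eta_{ij}$. Summing these bounds proves the theorem. $\square$

By Remark 2.1, the proof of Theorem 1.1 is now complete.

## 5. Applications.

### 5.1. *Markov and hidden Markov chains.*

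The estimate in Theorem 1.2 is due to Samson [16] for Markov chains, and is Theorem 7.1 of [10] for hidden Markov chains. We prove it by the classical contraction argument, applied to functions rather than to measures. Write $\operatorname{osc}f\doteq\sup f-\inf f$.

*Proof of Theorem 1.2.* Fix $i<j$ and $A\subseteq\mathcal S^{n-j+1}$. For $i\le k\le j$, let $f_k(s)$ be the probability that $X_j^n\in A$ when the underlying chain is started from $s$ at time $k$. Then $\operatorname{osc}f_j\le1$, and

$$
f_k(s)=\sum_{s'}p_k(s'\mid s)f_{k+1}(s'),\qquad i\le k<j.
$$

By (1.5), $\operatorname{osc}f_k\le\theta_k\operatorname{osc}f_{k+1}$, so $\operatorname{osc}f_i\le\theta_i\cdots\theta_{j-1}$.

Given $\hat X_i$, the vectors $X^i$ and $X_j^n$ are independent. Hence, for every admissible $z\in\mathcal S^i$,

$$
\mathbb P\{X_j^n\in A\mid X^i=z\}=\mathbb E[f_i(\hat X_i)\mid X^i=z]\in[\inf f_i,\ \sup f_i].
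$$

Any two of these probabilities differ by at most $\theta_i\cdots\theta_{j-1}$. Taking the supremum over $A$ gives the bound on $\bar\eta_{ij}$, and so $\|\Delta_n\|_\infty\le M_n$. $\square$

### 5.2. *The norm inequality of Kontorovich and Ramanan.*

Although we did not use it, the central technical result of [10] (Theorem 4.8 there, which implies Theorem 4.1) follows from the same construction. Let $\mathcal S$ be finite. For $\kappa:\mathcal S^n\to\mathbb R$, define the marginals $\kappa_j(z)\doteq\sum_{u\in\mathcal S^{j-1}}\kappa(uz)$ for $z\in\mathcal S^{n-j+1}$. Written without recursion, the functional of [10] is

$$
\Psi_n(\kappa)=\sum_{j=1}^n\ \sum_{z\in\mathcal S^{n-j+1}}\max\{\kappa_j(z),0\}.
$$

**Theorem 5.1.** *If $\varphi:\mathcal S^n\to[0,n]$ is $1$-Lipschitz for the Hamming metric, then $\sum_x\kappa(x)\varphi(x)\le\Psi_n(\kappa)$.*

*Proof.* Let $\varphi_j$ be the partial infima of $\varphi$, as in the proof of Lemma 3.1, and put $\tilde\varphi_j\doteq\min\{\varphi_j,\,n+1-j\}$. Then $\tilde\varphi_1=\varphi$ and $\tilde\varphi_{n+1}=0$. When $j$ increases by one, both arguments of the minimum decrease by an amount in $[0,1]$, and hence so does the minimum. Thus $g_j\doteq\tilde\varphi_j-\tilde\varphi_{j+1}$ is a function of $x_j^n$ with values in $[0,1]$, and $\varphi=\sum_jg_j$. It follows that

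$$
\sum_x\kappa(x)\varphi(x)=\sum_{j=1}^n\sum_z\kappa_j(z)g_j(z)\le\Psi_n(\kappa).\qquad\square
$$

## APPENDIX

We recall Hoeffding's lemma [7], with the proof given in [2, Lemma 2.2].

**Lemma A.1.** *If $V$ has mean zero and takes values in an interval of length $h$, then $\mathbb Ee^{\lambda V}\le e^{\lambda^2h^2/8}$ for all real $\lambda$.*

*Proof.* The function $\Lambda(\lambda)\doteq\log\mathbb Ee^{\lambda V}$ satisfies $\Lambda(0)=\Lambda'(0)=0$. Its second derivative is the variance of $V$ under the probability measure with density $e^{\lambda V-\Lambda(\lambda)}$. Since $V$ stays within $h/2$ of the midpoint of the interval, this variance is at most $h^2/4$. Taylor's formula gives $\Lambda(\lambda)\le\lambda^2h^2/8$. $\square$
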